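\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\uo}{u_\phi}
\newcommand{\wo}{w_\phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,\,#2\rangle}
\newcommand{\oseg}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\lseg}[1]{\mathopen{]}#1]}
\newcommand{\rseg}[1]{[#1\mathclose{[}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spt}{supp}

\begin{document}

\title[A nonhomogeneous Monge--Kantorovich system]
{A short proof of uniqueness for a nonhomogeneous Monge--Kantorovich system}
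\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monge--Kantorovich system, transport density, sandpiles}
\subjclass[2020]{Primary 35A02, Secondary 49Q22}

\begin{abstract}
We give a short, self-contained proof of the Crasta--Malusa uniqueness theorem
for a Monge--Kantorovich system with nonhomogeneous Dirichlet datum, together
with the existence result on which it rests. The domain is an arbitrary bounded
one, and the norm may be asymmetric. No disintegration of the Lebesgue measure
and no decomposition of flows into paths is used. A conformal perturbation of
the metric shows that there is a least transport density, and a truncation
shows where the others can differ from it.
\end{abstract}

\maketitle

\section{Introduction}

In the two-layer model of granular matter \cite{HK}, sand poured at rate
$f\ge0$ on a table $\Omega\subset\R^2$ with a rim of height $\phi$ forms a heap
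of height $u$, on which a layer of thickness $v$ rolls down. At equilibrium
$-\dive(v\,Du)=f$, the slope $|Du|$ is at most $1$, and $v$ vanishes where the
slope is smaller. We study the anisotropic version of this problem in a bounded
domain $\Omega\subset\R^n$:
\begin{equation}\label{MK}
\begin{cases}
-\dive(v\,D\rho(Du))=f &\text{in }\Omega,\\
\rho(Du)\le1,\ v\ge0 &\text{in }\Omega,\\
(1-\rho(Du))\,v=0 &\text{in }\Omega,\\
u=\phi &\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\rho$ is the gauge of a $C^1$ convex body $K$, which need be neither
symmetric nor strictly convex. The source $f\ge0$ is integrable, and $\phi$ is
continuous and compatible with the gradient constraint. Nothing is assumed
about the regularity of $\partial\Omega$.

The constraints on $u$ admit a largest function, the Lax--Hopf function $\uo$.
It grows at the maximal rate along segments called transport rays. Let $T$ be
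the union of the open rays with both ends on $\partial\Omega$, and let $J$ be
the set of final points of rays that lie in $\Omega$. Bianchini \cite{Bi}
showed that \eqref{MK} has a solution. Crasta and Malusa
\cite[Thms.~5.3, 6.13 and 7.2]{CM} then described the set of solutions as
follows.
\begin{itemize}
\item[(A)] A pair $(u,v)$ is a solution if and only if $u$ minimizes
$-\int_\Omega fu$ under the constraints and $(\uo,v)$ is a solution.
\item[(B)] The $v$-component is unique if and only if $T$ has measure zero.
\item[(C)] The $u$-components are the functions that satisfy the constraints
and lie between an explicit function $u_f$ and $\uo$. There is only one if and
only if $J\subset\spt f$.
\end{itemize}
For $\phi=0$ and smooth data, see the earlier papers \cite{CaCa,CCCG,CMg}.

The difficulty lies in existence and in (B), and for both \cite{CM} relies on
\cite[Thms.~5.7, 7.1 and Prop.~7.3]{Bi}. There the Lebesgue measure is
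disintegrated along the rays, and the conditional densities are shown to be
absolutely continuous. Every weak solution $v$ is then proved to satisfy an
ordinary differential equation on almost every ray, with a terminal condition
at $J$. The sequel \cite{CM2}, which treats walls, is built on the same
disintegration. In the Euclidean case there is a second approach, through
Kantorovich duality and the theory of transport densities
\cite{DPJ,Dw,CM3}. In that theory uniqueness comes from a ray-by-ray analysis
of optimal plans \cite{Amb,FM}, once optimal flows have been decomposed into
paths (see \cite{Sa2}).

We prove existence and (A)--(C) under the hypotheses of \cite{CM}, without any
of these tools. We define $v_f$ by spreading the mass $f(x)\,dx$ along the ray
from $x$ back to the boundary. Uniqueness then follows from two choices of test
function.
\begin{itemize}
\item[-] Let $u_\eps$ be the Lax--Hopf function of the constraint
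$\rho(Du)\le1+\eps g$, with $g\ge0$. Testing with $(u_\eps-\uo)/\eps$ gives
$\int v_f\,g\le\int v\,g$ in the limit. So every $v$-component satisfies
$v\ge v_f$.
\item[-] The difference $v-v_f$ is therefore a $v$-component for the source
$0$. Near any point outside $T$ some function satisfying the constraints is
constant, and this forces $v-v_f$ to vanish there.
\end{itemize}
We never need a differential equation for $v$ along rays, nor the fact that
$J$ is negligible. Besides basic convexity and Lipschitz calculus, we use only
the theorems of Rademacher, Ascoli--Arzel\`a, Fubini and Radon--Nikodym.

Several ingredients are borrowed. The formula for $v_f$ is the usual one for a
transport density \cite{BoBu}. Its absolute continuity is proved by a localized
form of Santambrogio's argument \cite{Sa1}; approximation by finitely many
cones also appears in \cite{Bi}. The proofs of (A) and (C), and the reversal of
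rays that gives nonuniqueness in (B), follow \cite{CM}. Transport costs have
been studied as functions of a conformal factor in \cite{BDFM,BCPS}, and
Ma\~n\'e \cite{Ma} perturbed Lagrangians by potentials in a similar spirit.
The use of subsolutions that are strict outside a critical set is familiar from
\cite{FS}; see also \cite{BeCe}. What we believe to be new is the derivation of
the pointwise inequality $v\ge v_f$ from the perturbation, and the resulting
proof of (B).

Sections~\ref{s:prel} and~\ref{s:ext} contain standard facts on curves and
Lipschitz extensions, with proofs. Existence is established in
Section~\ref{s:ex}. Statements (A), (B) and (C) are proved in
Sections~\ref{s:min}, \ref{s:v} and~\ref{s:u}, respectively.

\section{Notation and preliminaries}\label{s:prel}

We write $[y,x]$ for the segment oriented from $y$ to $x$, and $\oseg{y,x}$,
$\lseg{y,x}$, $\rseg{y,x}$ when endpoints are removed. The Lebesgue measure of
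$A$ is $|A|$. Throughout, $\Omega\subset\R^n$ is nonempty, bounded and open,
and $\W:=C(\Ob)\cap W^{1,\infty}(\Omega)$.

Let $K$ be a compact convex set of class $C^1$ with $0$ in its interior. Put
\[
\rho(\xi):=\inf\{t>0:\ \xi\in tK\},\qquad
\rho^0(\eta):=\max_{\xi\in K}\ps{\xi}{\eta}.
\]
Both functions are convex, positively $1$-homogeneous and comparable with the
Euclidean norm, and $\rho(\xi)=\max\{\ps{\xi}{\eta}:\rho^0(\eta)\le1\}$.
Moreover, $\rho$ is $C^1$ away from $0$, and for $\xi\ne0$ this maximum is
attained only at $\eta=D\rho(\xi)$, which satisfies $\rho^0(\eta)=1$
(see \cite[\S1.7]{Sch}). Hence, if $\rho(\xi)\le1$ and $\rho^0(\eta)\le1$, then
\begin{equation}\label{dual}
\ps{\xi}{\eta}\le1,\quad\text{with equality if and only if }
\rho(\xi)=1\text{ and }\eta=D\rho(\xi).
\end{equation}
We set $D\rho(0):=0$. If $u\in\W$ and $\rho(Du)\le1$ a.e., then mollification
and continuity give
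\begin{equation}\label{lip}
u(x)-u(y)\le\rho^0(x-y)\qquad\text{whenever }\oseg{y,x}\subset\Omega.
\end{equation}

Let $\Gamma_{y,x}$ be the set of absolutely continuous curves
$\gamma\colon[0,1]\to\Ob$ from $y$ to $x$. For $a\in C(\Ob)$, $a\ge0$, put
\[
L_a(\gamma):=\int_0^1a(\gamma(t))\,\rho^0(\gamma'(t))\,dt,\qquad L:=L_1.
\]
These integrals do not change under increasing reparametrization. We therefore
take all curves with constant speed, $\rho^0(\gamma')=L(\gamma)$ a.e.

\begin{lemma}\label{l:curves}
\begin{itemize}
\item[(i)] If $\gamma\in\Gamma_{y,x}$ and $L(\gamma)\le\rho^0(x-y)$, then
$\gamma$ is affine.
\item[(ii)] If $L(\gamma_j)$ is bounded, a subsequence converges uniformly to a
curve $\gamma$, and along it $L_a(\gamma)\le\liminf_jL_a(\gamma_j)$ for every
continuous $a\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $\xi\in K$ with $\ps{\xi}{x-y}=\rho^0(x-y)$. The inequality
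$\ps{\xi}{\gamma'}\le\rho^0(\gamma')$ must then be an equality a.e. By
\eqref{dual}, $\gamma'=L(\gamma)D\rho(\xi)$ a.e.

(ii) The curves are equi-Lipschitz. Along a subsequence, $\gamma_j\to\gamma$
uniformly and $\gamma_j'\rightharpoonup\gamma'$ in $L^2$. Then
$a(\gamma_j)\to a(\gamma)$ uniformly. The functional
$\eta\mapsto\int_0^1a(\gamma)\rho^0(\eta)\,dt$ is convex and continuous on
$L^2$, hence weakly lower semicontinuous.
\end{proof}

\begin{lemma}\label{l:test}
Let $F\in L^1(\Omega;\R^n)$ and $f\in L^1(\Omega)$ satisfy $-\dive F=f$ in
the sense of distributions. Then $\int_\Omega\ps{F}{D\zeta}=\int_\Omega f\zeta$
for every $\zeta\in\W$ that vanishes on $\partial\Omega$.
\end{lemma}

\begin{proof}
If $\zeta$ has compact support in $\Omega$, mollify. In general, apply this case
to $\operatorname{sign}(\zeta)(|\zeta|-\delta)^+$, whose gradient is
$\chi_{\{|\zeta|>\delta\}}D\zeta$. Let $\delta\to0$, using dominated
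convergence and the fact that $D\zeta=0$ a.e.\ on $\{\zeta=0\}$.
\end{proof}

\section{Lipschitz extensions}\label{s:ext}

The material of this section is classical; compare \cite[Chap.~5]{Li} and
\cite[\S3]{CM}. Let $C$ be closed, with $\partial\Omega\subset C\subset\Ob$.
Let $\psi\colon C\to\R$ be continuous and such that
\begin{equation}\label{comp}
\psi(x)-\psi(y)\le L(\gamma)\qquad\text{for all }x,y\in C,\
\gamma\in\Gamma_{y,x}.
\end{equation}
For a weight $a\in C(\Ob)$ with $a\ge1$, define
\begin{equation}\label{Ua}
U_a(x):=\inf\{\psi(y)+L_a(\gamma):\ y\in C,\ \gamma\in\Gamma_{y,x}\},
\qquad x\in\Ob.
\end{equation}

\begin{lemma}\label{l:ext}
The infimum in \eqref{Ua} is attained, $U_a\in\W$, and $U_a=\psi$ on $C$.
At each point of $\Omega$ where $U_a$ is differentiable, $\rho(DU_a)\le a$.
\end{lemma}

\begin{proof}
Let $\bar x$ be a point of $\partial\Omega$ nearest to $x$ in the Euclidean
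distance. The segment $[\bar x,x]$ is a competitor, so the infimum is finite,
and it is attained by Lemma~\ref{l:curves}(ii). From \eqref{comp} and $a\ge1$
we get $U_a=\psi$ on $C$. Concatenation of curves gives
\begin{equation}\label{dom}
U_a(x)-U_a(y)\le L_a(\gamma)\qquad\text{for all }x,y\in\Ob,\
\gamma\in\Gamma_{y,x}.
\end{equation}
Applied to short segments in $\Omega$, this shows that $U_a$ is locally
Lipschitz and that $\ps{DU_a}{\eta}\le a\,\rho^0(\eta)$ for all $\eta$, which
is the gradient bound. Applied to $[\bar x,x]$ and $[x,\bar x]$, it gives
$|U_a(x)-\psi(\bar x)|\le c\,|x-\bar x|$ with $c$ independent of $x$. Hence
$U_a$ is continuous up to the boundary.
\end{proof}

Write $U:=U_1$ and
\[
Z_\psi:=\{u\in\W:\ \rho(Du)\le1\text{ a.e.},\ u=\psi\text{ on }C\}.
\]
We call $\gamma\in\Gamma_{y,x}$ \emph{calibrated} if $U(x)-U(y)=L(\gamma)$.
Concatenations of calibrated curves are calibrated, and by \eqref{dom} so are
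their subarcs. A \emph{calibrated segment} is a calibrated curve of the form
$[y,z]$ with $y\ne z$ and $\oseg{y,z}\subset\Omega$.

\begin{lemma}\label{l:cal}
\begin{itemize}
\item[(i)] A calibrated curve with $\gamma(t)\in\Omega$ for $0<t<1$ is affine.
\item[(ii)] For $x\in\Omega\setminus C$, every minimizing curve for $U(x)$ ends
with a calibrated segment $[y,x]$ with $y\in C$.
\item[(iii)] $U$ is the largest element of $Z_\psi$.
\item[(iv)] If $U$ is differentiable at a point $x\in\Omega$ of a calibrated
segment $[y,z]$, then $\rho(DU(x))=1$ and $(z-y)/\rho^0(z-y)=D\rho(DU(x))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\gamma([s,t])$ lies in a ball contained in $\Omega$, then by
\eqref{lip}
\[
L(\gamma|_{[s,t]})=U(\gamma(t))-U(\gamma(s))\le\rho^0(\gamma(t)-\gamma(s)).
\]
By Lemma~\ref{l:curves}(i), $\gamma$ is locally affine on $(0,1)$, hence affine.

(ii) A minimizing curve is calibrated. Apply (i) to the arc that follows its
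last visit to $C$.

(iii) If $u\in Z_\psi$ and $x,y$ are as in (ii), then
$u(x)\le\psi(y)+\rho^0(x-y)=U(x)$ by \eqref{lip}.

(iv) Put $e=(z-y)/\rho^0(z-y)$. Since subarcs are calibrated,
$\ps{DU(x)}{e}=1$. Now use \eqref{dual}.
\end{proof}

Replacing $K$ by $-K$ replaces $\rho(\xi)$ by $\rho(-\xi)$, and $L(\gamma)$ by
the length of the reversed curve. The function $-\psi$ satisfies \eqref{comp}
for this new length. Applying the two lemmas to $-K$ and $-\psi$, and changing
signs, we obtain the following.

\begin{corollary}\label{c:least}
The function
$W(x):=\max\{\psi(z)-L(\gamma):z\in C,\ \gamma\in\Gamma_{x,z}\}$
is the least element of $Z_\psi$. For each $x\in\Omega\setminus C$ there is
$z\in C$ with $\rseg{x,z}\subset\Omega$ and $W(x)=\psi(z)-\rho^0(z-x)$.
In particular, if $W(x)=U(x)$, then $[x,z]$ is a calibrated segment.
\end{corollary}

\section{The existence result}\label{s:ex}

From now on we make the assumptions of \cite{CM}.
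\begin{itemize}
\item[(H1)] $\Omega\subset\R^n$, $n\ge1$, is nonempty, bounded, open and
connected.
\item[(H2)] $f\in L^1_+(\Omega)$, the cone of nonnegative integrable functions.
\item[(H3)] $\rho$ is the gauge of a set $K$ as in Section~\ref{s:prel}.
\item[(H4)] $\phi\in C(\partial\Omega)$, and $\phi(x)-\phi(y)\le L(\gamma)$ for
all $x,y\in\partial\Omega$ and $\gamma\in\Gamma_{y,x}$.
\end{itemize}
Connectedness will not be used. Put
\[
X_\phi:=\{u\in\W:\ \rho(Du)\le1\text{ a.e.},\ u=\phi\text{ on }\partial\Omega\}.
\]
A \emph{solution} of \eqref{MK} is a pair $(u,v)\in X_\phi\times L^1_+(\Omega)$
that satisfies the first equation in the sense of distributions and the third
one a.e.

Take $C=\partial\Omega$ and $\psi=\phi$ in Section~\ref{s:ext}. The Lax--Hopf
function $\uo:=U$ is the largest element of $X_\phi$, and $\wo:=W$ is the
least. Calibration will always refer to $\uo$. The \emph{transport rays} are
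the maximal calibrated segments.

Let $G\subset\Omega$ be the Borel set where $\uo$ is differentiable, so that
$|\Omega\setminus G|=0$. By Lemma~\ref{l:cal}(ii) and (iv), $\rho(D\uo)=1$ on
$G$. Moreover, each $x\in G$ is the end of exactly one calibrated segment
$[p(x),x]$ with $p(x)\in\partial\Omega$, namely
\[
p(x)=x-\ell(x)d(x),\quad d(x):=D\rho(D\uo(x)),\quad
\ell(x):=\min\{s>0:x-s\,d(x)\notin\Omega\}.
\]
The functions $d$ and $\ell$ are bounded and Borel, since the exit time is
lower semicontinuous in the point and the direction. We set them equal to $0$
outside $G$. By Lemma~\ref{l:cal}(iv),
\begin{equation}\label{const}
d(z)=d(x)\qquad\text{for all }x\in G,\ z\in G\cap\lseg{p(x),x}.
\end{equation}

The only measure-theoretic fact about rays that we need is the next one. Its
proof adapts \cite{Sa1}.

\begin{lemma}\label{l:null}
Let $N\subset\Omega$ be a Borel set with $|N|=0$. Then, for a.e.\ $x\in G$, the
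segment $\lseg{p(x),x}$ meets $N$ in a set of length zero.
\end{lemma}

\begin{proof}
Let $P$ be an open convex polytope with $\overline P\subset\Omega$. For
$x\in P\cap G$, let $y(x)$ be the point where $[p(x),x]$ crosses $\partial P$.
For $y\in\partial P$ put
\[
h_y(x):=\uo(y)+\rho^0(x-y).
\]
Then $h_y(x)\ge\uo(x)$, with equality exactly when $[y,x]$ is calibrated. By
Lemma~\ref{l:cal}(iv), $y(x)$ is the only minimizer of $y\mapsto h_y(x)$ on
$\partial P$.

Let $(y_i)$ be a dense sequence in $\partial P$, and write $h_i=h_{y_i}$. Fix
$k$ and partition $P$ into Borel sets $A_1,\dots,A_k$, where $x\in A_i$ if $i$
is the first index at which $\min_{j\le k}h_j(x)$ is attained. Put
$y^k(x):=y_i$ on $A_i$. For $x\in P\cap G$, every cluster point of $y^k(x)$ as
$k\to\infty$ minimizes $y\mapsto h_y(x)$. Therefore $y^k(x)\to y(x)$.

Fix $t\in(0,1)$ and set
\[
S^k_t(x):=(1-t)x+t\,y^k(x),\qquad S_t(x):=(1-t)x+t\,y(x).
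\]
If $x\in A_i$ and $z=S^k_t(x)$, then $z\in P$ and
\[
h_i(x)-h_i(z)=\rho^0(x-z)\ge h_j(x)-h_j(z)\qquad\text{for all }j,
\]
so $z\in A_i$. Thus $S^k_t$ maps each $A_i$ into itself, by a homothety of
ratio $1-t$. For every open set $O$ it follows that
\[
|\{S^k_t\in O\}|\le(1-t)^{-n}\sum_{i\le k}|O\cap A_i|\le(1-t)^{-n}|O|.
\]
Since $O$ is open and $S_t^k\to S_t$ on $P\cap G$, Fatou's lemma gives
$|\{S_t\in O\}|\le(1-t)^{-n}|O|$. Taking $O\supset N$ of small measure, we get
$|\{S_t\in N\}|=0$ for every $t\in(0,1)$. By Fubini's theorem, $[y(x),x]$ meets
$N$ in a set of length zero for a.e.\ $x\in P\cap G$.

Apply this to the countably many $P$ with rational vertices. Each segment
$[z,x]$ with $z\in\lseg{p(x),x}$ lies in one of them, and the lemma follows.
\end{proof}

\begin{theorem}\label{t:ex}
There is $v_f\in L^1_+(\Omega)$ such that
\begin{equation}\label{vf}
\int_\Omega v_f\,g\,dx=\int_\Omega f(x)\int_0^{\ell(x)}g(x-s\,d(x))\,ds\,dx
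\end{equation}
for every bounded Borel function $g$. The pair $(\uo,v_f)$ solves \eqref{MK}.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{vf} defines a finite positive measure on
$\Omega$. By Lemma~\ref{l:null} this measure is absolutely continuous, and we
let $v_f$ be its density.

Let $\zeta\in C_c^\infty(\Omega)$. By Lemma~\ref{l:null} with
$N=\Omega\setminus G$ and by \eqref{const}, for a.e.\ $x$ we have
$d(x-s\,d(x))=d(x)$ for a.e.\ $s\in(0,\ell(x))$. Hence \eqref{vf} with
$g=\ps{d}{D\zeta}$ gives
\[
\int_\Omega v_f\ps{d}{D\zeta}\,dx
=\int_\Omega f(x)\,[\zeta(x)-\zeta(p(x))]\,dx=\int_\Omega f\zeta\,dx.
\]
The other conditions in \eqref{MK} hold because $\uo\in X_\phi$ and
$\rho(D\uo)=1$ a.e.
\end{proof}

\section{The minimum problem}\label{s:min}

Let $\spt f$ be the complement in $\Ob$ of the largest relatively open set on
which $f=0$ a.e. Let $M_f$ be the set of solutions of
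\[
\min\Big\{-\int_\Omega fu\,dx:\ u\in X_\phi\Big\}.
\]
Since $f\ge0$ and $\uo$ is the largest element of $X_\phi$,
\begin{equation}\label{Mf}
M_f=\{u\in X_\phi:\ u=\uo\text{ on }\spt f\}.
\end{equation}
Put also
\[
V_f:=\{v\in L^1_+(\Omega):\ -\dive(v\,d)=f\}.
\]
Thus $v\in V_f$ means that $(\uo,v)$ solves \eqref{MK}, and $v_f\in V_f$.

\begin{theorem}\label{t:prod}
The set of solutions of \eqref{MK} is $M_f\times V_f$. In particular, $M_f$ is
the set of $u$-components and $V_f$ is the set of $v$-components.
\end{theorem}

\begin{proof}
Let $(u,v)$ be a solution and let $w\in X_\phi$. We have
$v\ps{D\rho(Du)}{Du}=v\rho(Du)=v$, so Lemma~\ref{l:test} with $\zeta=u-w$ gives
\[
\int_\Omega f(u-w)\,dx=\int_\Omega v\,\big(1-\ps{D\rho(Du)}{Dw}\big)\,dx.
\]
The integrand on the right is nonnegative by \eqref{dual}. Hence $u\in M_f$.

If also $w\in M_f$, both sides vanish. By \eqref{dual}, $\rho(Dw)=1$ and
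$D\rho(Dw)=D\rho(Du)$ a.e.\ on $\{v>0\}$, so $(w,v)$ is a solution. Taking
$w=\uo$ shows that $v\in V_f$. Conversely, if $v\in V_f$, the same argument
with $u=\uo$ shows that $(w,v)$ is a solution for every $w\in M_f$.
The last assertion holds because $M_f$ and $V_f$ are nonempty.
\end{proof}

\begin{corollary}\label{c:flat}
If $w\in M_f$ and $v\in V_f$, then $v=0$ a.e.\ on $\{w<\uo\}$.
\end{corollary}

\begin{proof}
For $c\in\mathbb{Q}$ put $m:=\max\{w,\min\{\uo,c\}\}$. Then $w\le m\le\uo$, and
$Dm\in\{Dw,D\uo,0\}$ a.e. Hence $m\in M_f$, and $(1-\rho(Dm))v=0$ a.e.\ by
Theorem~\ref{t:prod}. On the open set $\{w<c<\uo\}$ we have $m=c$, so $v=0$
a.e.\ there. These countably many sets cover $\{w<\uo\}$.
\end{proof}

\section{Uniqueness of the $v$-component}\label{s:v}

The main step is the following comparison.

\begin{proposition}\label{p:least}
Every $v\in V_f$ satisfies $v\ge v_f$ a.e.\ in $\Omega$.
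\end{proposition}

\begin{proof}
Let $g\in C(\Ob)$, $g\ge0$. For $\eps>0$, let $u_\eps$ be the function
\eqref{Ua} with $C=\partial\Omega$, $\psi=\phi$ and $a=1+\eps g$. By
Lemma~\ref{l:ext}, $\zeta_\eps:=(u_\eps-\uo)/\eps$ belongs to $\W$ and vanishes
on $\partial\Omega$. Moreover,
\[
\ps{d}{D\zeta_\eps}=\frac{\ps{d}{Du_\eps}-1}{\eps}
\le\frac{\rho(Du_\eps)-1}{\eps}\le g\qquad\text{a.e.}
\]
Since $v\ge0$, Lemma~\ref{l:test} yields
\begin{equation}\label{key}
\int_\Omega f\zeta_\eps\,dx\le\int_\Omega v\,g\,dx.
\end{equation}

Fix $x\in G$ and put
\[
\Phi(x):=L_g([p(x),x])=\int_0^{\ell(x)}g(x-s\,d(x))\,ds.
\]
We claim that $\zeta_\eps(x)\to\Phi(x)$ as $\eps\to0$. Let $\gamma_\eps$ be a
minimizing curve for $u_\eps(x)$. It is a competitor for $\uo(x)$, while
$[p(x),x]$ is a competitor for $u_\eps(x)$. Therefore
\[
\uo(x)+\eps L_g(\gamma_\eps)
\le\phi(\gamma_\eps(0))+L(\gamma_\eps)+\eps L_g(\gamma_\eps)
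=u_\eps(x)\le\uo(x)+\eps\Phi(x).
\]
It follows that
\begin{equation}\label{squeeze}
0\le L_g(\gamma_\eps)\le\zeta_\eps(x)\le\Phi(x)
\quad\text{and}\quad
\phi(\gamma_\eps(0))+L(\gamma_\eps)\to\uo(x).
\end{equation}
By Lemma~\ref{l:curves}(ii), any sequence $\eps_j\to0$ has a subsequence along
which $\gamma_{\eps_j}$ converges to a minimizing curve $\gamma$ for $\uo(x)$.
By Lemma~\ref{l:cal}(ii), $\gamma$ ends with a calibrated segment from
$\partial\Omega$ to $x$, which can only be $[p(x),x]$. Since $g\ge0$,
\[
\Phi(x)\le L_g(\gamma)\le\liminf_jL_g(\gamma_{\eps_j}).
\]
Together with \eqref{squeeze}, this proves the claim.

By dominated convergence, \eqref{key} and \eqref{vf} give
\[
\int_\Omega v_f\,g\,dx=\int_\Omega f\,\Phi\,dx\le\int_\Omega v\,g\,dx.
\]
As $g$ is an arbitrary nonnegative continuous function, $v\ge v_f$ a.e.
\end{proof}

Let $T$ be the union of all segments $\oseg{p,q}\subset\Omega$ with
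$p,q\in\partial\Omega$, $p\ne q$, and $\phi(q)-\phi(p)=\rho^0(q-p)$.

\begin{lemma}\label{l:T}
$T=\{x\in\Omega:\ \wo(x)=\uo(x)\}$. In particular, $T$ is a Borel set.
\end{lemma}

\begin{proof}
Let $x\in\oseg{p,q}$ with $p,q$ as above. By \eqref{lip}, every $u\in X_\phi$
satisfies
\[
\phi(q)-\rho^0(q-x)\le u(x)\le\phi(p)+\rho^0(x-p).
\]
The two bounds are equal, so $\wo(x)=\uo(x)$.

Conversely, let $x\in\Omega$ and $\wo(x)=\uo(x)$. Lemma~\ref{l:cal}(ii) and
Corollary~\ref{c:least} provide calibrated segments $[p,x]$ and $[x,q]$ with
$p,q\in\partial\Omega$. Their concatenation is a calibrated segment by
Lemma~\ref{l:cal}(i), so $x\in T$.
\end{proof}

\begin{theorem}\label{t:v}
The $v$-components of the solutions of \eqref{MK} are the functions $v_f+h$
with $h\in L^1_+(\Omega)$ and $\dive(h\,d)=0$. Every such $h$ vanishes a.e.\
outside $T$. The function $v_f$ is the only $v$-component if and only if
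$|T|=0$.
\end{theorem}

\begin{proof}
Write $M_0$ and $V_0$ for the sets $M_f$ and $V_f$ of the zero source. By
Proposition~\ref{p:least} and linearity, $V_f=v_f+V_0$, which is the first
assertion. Since $\wo\in X_\phi=M_0$, Corollary~\ref{c:flat} and
Lemma~\ref{l:T} show that every $h\in V_0$ vanishes a.e.\ outside $T$. In
particular, $V_f=\{v_f\}$ if $|T|=0$.

Now let $|T|>0$. Theorem~\ref{t:ex} gives $h_1\in L^1_+(\Omega)$ with
$-\dive(h_1d)=\chi_T$, and clearly $h_1\ne0$. Consider next the system with
data $-K$, $-\phi$ and source $\chi_T$. Its constraint set is $-X_\phi$, and its
Lax--Hopf function is $-\wo$. The function $-\uo$ agrees with $-\wo$ on $T$, so
it solves the corresponding minimum problem. By Theorems~\ref{t:ex}
and~\ref{t:prod}, this system has a solution $(-\uo,h_2)$. The gauge of $-K$ is
$\xi\mapsto\rho(-\xi)$, whose gradient at $-D\uo$ is $-d$. Thus
$\dive(h_2d)=\chi_T$, and $h_1+h_2$ is a nonzero element of $V_0$.
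\end{proof}

\begin{remark}
In \cite[Thm.~6.13]{CM} the criterion is stated for the particular element of
$V_f$ constructed in \cite{Bi}. Both formulations say that $V_f$ is a singleton
if and only if $|T|=0$. Theorem~\ref{t:v} shows in addition that, whatever the
measure of $T$, all $v$-components agree with \eqref{vf} a.e.\ outside $T$.
\end{remark}

\section{Uniqueness of the $u$-component}\label{s:u}

Let $J$ be the set of final points of transport rays that lie in $\Omega$ (the
set $J\cap\Omega$ of \cite{CM}). Every $x\in\Omega$ is the end of a calibrated
segment, and by Lemma~\ref{l:cal}(i) any calibrated segment starting at $x$
prolongs it. Hence
\[
J=\{x\in\Omega:\ \text{no calibrated segment starts at }x\}.
\]
Put $C:=\partial\Omega\cup\spt f$ and
\[
u_f(x):=\max\{\uo(z)-L(\gamma):\ z\in C,\ \gamma\in\Gamma_{x,z}\},
\qquad x\in\Ob.
\]

\begin{theorem}\label{t:u}
A function $u\in X_\phi$ is the $u$-component of a solution of \eqref{MK} if
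and only if $u_f\le u\le\uo$. The $u$-component is unique, that is $u_f=\uo$,
if and only if $J\subset\spt f$.
\end{theorem}

\begin{proof}
By \eqref{dom}, the function $\psi:=\uo|_C$ satisfies \eqref{comp}, and
$Z_\psi=M_f$ by \eqref{Mf}. The largest element of $Z_\psi$ is $\uo$, and by
Corollary~\ref{c:least} the least is $u_f$. Any $u\in X_\phi$ between them
equals $\uo$ on $C$. The first assertion now follows from
Theorem~\ref{t:prod}.

Suppose that $J\subset\spt f$. Then $u_f=\uo$ on $J$. If $x\in\Omega\setminus J$,
prolong a calibrated segment starting at $x$ as far as possible, to $[x,q]$.
Then $q\in\partial\Omega\cup J\subset C$, so
\[
u_f(x)\ge\uo(q)-\rho^0(q-x)=\uo(x).
\]
Hence $u_f=\uo$. Conversely, suppose that $u_f=\uo$. By
Corollary~\ref{c:least}, a calibrated segment starts at every point of
$\Omega\setminus\spt f$. No such point belongs to $J$.
\end{proof}

\end{document}
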